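# Optimal couplings of diffusion samplers are singular almost everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to correlate the Brownian motions driving $n$ ergodic diffusions so as to minimise a stationary cost, such as the asymptotic variance of a Monte Carlo estimator. Nüsken and Pavliotis showed that, for nontrivial costs, the minimum is not attained at an interior coupling. We prove a pointwise version for elliptic diffusions and for Kolmogorov-type diffusions such as underdamped Langevin dynamics. Optimal couplings exist, and their correlation matrix is singular at almost every point at which a smooth cost is not trivial to infinite order. No regularity of the coupling and no rate of ergodicity is assumed. For Langevin samplers with analytic data, either all couplings have the same cost or every optimal coupling is singular almost everywhere. Examples show that the bound on the rank is sharp and that the natural stronger statements are false.

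## 1 Introduction and motivation

An estimator that averages over $n$ copies of an ergodic diffusion remains consistent however the driving noises are correlated. The correlation is therefore a design parameter, and it may depend on the positions of all the particles. Nüsken and Pavliotis [18] showed that choosing it well is a constrained optimal transport problem: one minimises $\int c\,d\bar\pi$ over the invariant measures $\bar\pi$ of coupled processes, for a suitable cost $c$.

Their singularity theorem [18, Theorem 47] states that either all interior coupling operators are critical for this problem or none is. Under their invertibility and regularity hypotheses, an optimal diffusion matrix must therefore degenerate *somewhere*, unless the cost is trivial. The proof differentiates the invariant measure at an interior coupling. It gives no information once the generator degenerates at a single point, and it does not produce a minimiser. In this paper we show that minimisers exist and degenerate *almost everywhere*.

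### 1.1 Optimal couplings and earlier work

Bion-Nadal and Talay [4] studied control of the correlation over a finite time horizon. They and Backhoff-Veraguas, Källblad and Robinson [2] proved that the synchronous coupling is optimal for scalar equations and distance-type costs. Cont and Lim [8] showed that bicausal Monge couplings of Brownian motions have orthogonal correlation matrices. Optimal couplings of stationary Markov chains are treated in [19], and those of Lévy processes with quadratic cost in [17]. For variance reduction, zero-sum correlations appear in [9] and, for Langevin chains, in [12]. We know of no earlier almost everywhere result for general costs.

Several of our tools are established ones. Occupation measures and vanishing discount come from ergodic control [1, 16]. Lemma 14 alternates reflection and synchronous coupling, an idea of Ben Arous, Cranston and Kendall [3] and of Kendall and Price [15]. Section 5 uses polynomial approximation by compactness as in Caffarelli [7] and Savin [21], in the blow-up form of Simon [23] and Serra [22].

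### 1.2 The results in a one-dimensional example

Consider
$$dX_t=-V'(X_t)\,dt+\sqrt2\,dB^x_t,\qquad dY_t=-V'(Y_t)\,dt+\sqrt2\,dB^y_t,$$
with $d\langle B^x,B^y\rangle_t=\alpha(X_t,Y_t)\,dt$. The conclusion of [18] for an optimal $\alpha$ is $\|\alpha\|_\infty=1$. For $c\in C^2$, Theorem 6 below gives
$$|\alpha|=1\qquad\bar\pi\text{-almost everywhere on }\{\partial_x\partial_yc\neq0\}.$$
On this set an optimal sampler uses only synchronous and mirror coupling.

To see why, let $\mathcal L_I$ generate the independent pair. The relative value function $u$ formally solves $\mathcal L_Iu-2|\partial_x\partial_yu|+c=\lambda$, and $\partial_x\partial_yu=0$ wherever $|\alpha|<1$. If this set were open and $u$ were smooth, then $u$, and hence $c$, would locally be a function of $x$ plus a function of $y$. However, the set is only measurable and the equation is degenerate. We show that $u$ nevertheless admits expansions at typical points of this set, to an order limited only by the smoothness of $c$.

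Section 2 fixes the setting, and Section 3 states the results and shows their sharpness. Section 4 constructs $u$, Section 5 proves the singularity theorem, and Section 6 proves its corollaries. The appendices contain two coupling constructions and an approximation argument.

## 2 Coupled diffusions and admissible pairs

### 2.1 Setting and notation

Let $n\ge2$. Particle $i$ has state $x_i=(p_i,q_i^1,\dots,q_i^\kappa)$ in a Euclidean space $E_i$, where $p_i\in\mathbb R^{d_i}$ and $d_i\geq1$. The blocks $q_i^l$ may have dimension zero. With $q_i^0=p_i$, the dynamics is
$$dp_i=b_i(X^i)\,dt+\sqrt2\,\sigma_i(X^i)\,dB^i,\qquad dq_i^l=J_i^lq_i^{l-1}\,dt\quad(1\le l\le\kappa).\tag{1}$$

**Assumption 1.** The coefficients $b_i,\sigma_i$ are smooth, $\sigma_i$ is invertible at each point, and the constant matrices $J_i^l$ are surjective. The process (1) does not explode and has an invariant probability measure $\pi_i$.

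**Example 1.** We call a particle *elliptic* if $x_i=p_i$. This covers overdamped Langevin dynamics and its preconditioned and nonreversible variants. We call it *underdamped* if, for some $\gamma_i>0$,
$$dq_i=p_i\,dt,\qquad dp_i=-\nabla V_i(q_i)\,dt-\gamma_ip_i\,dt+\sqrt{2\gamma_i}\,dB^i .$$

Let $\bar E=\prod_i E_i$, $z=(x_1,\dots,x_n)$ and $\bar\pi_0=\bigotimes_i\pi_i$. We write the joint system as
$$dZ=AZ\,dt+\iota\big(b(Z)\,dt+\sqrt2\,\sigma(Z)\,dB\big),$$
where $\iota$ is the inclusion of the $p$-variables, $\sigma$ is block diagonal and $A$ is nilpotent. Let $\mathcal Q$ be the compact convex set of positive semidefinite block matrices $Q=(Q_{ij})$ with $Q_{ii}=I_{d_i}$, and put
$$\mathcal L_Q=Az\cdot\nabla+b\cdot\nabla_p+\sigma Q\sigma^T:\nabla_p^2 .$$
In the notation of [18], $\mathcal L_I=\bar{\mathcal L}_0$ and $\mathcal L_Q-\mathcal L_I=\Gamma$. Finally, $\mathcal C$ denotes the set of probability measures on $\bar E$ with marginals $\pi_1,\dots,\pi_n$.

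### 2.2 The optimisation problem

**Definition 2.** A *coupling* is a solution $Z$ of (1) in which $B^1,\dots,B^n$ are Brownian motions for a common filtration. Thus $d\langle B\rangle_t=Q_t\,dt$ for a $\mathcal Q$-valued process $(Q_t)$.

**Definition 3.** An *admissible pair* $(\bar\pi,Q)$ consists of $\bar\pi\in\mathcal C$ and a Borel field $Q:\bar E\to\mathcal Q$ such that $\int\mathcal L_Q\varphi\,d\bar\pi=0$ for all $\varphi\in C_c^\infty(\bar E)$.

**Assumption 2.** The cost $c$ is continuous and $|c|\le h:=\sum_ih_i(x_i)$, where each $h_i\geq0$ is continuous and $\pi_i$-integrable.

**Problem 1.** Minimise $\bar\pi(c)=\int c\,d\bar\pi$ over admissible pairs. We denote the infimum by $\lambda$.

Both assumptions are in force throughout. We use three standard facts.

**(F1)** Every admissible pair is realised by a stationary coupling with $Z_0\sim\bar\pi$ and $Q_t=Q(Z_t)$. Indeed, by [16, Theorem 2.2] the identity in Definition 3 yields a stationary solution of the martingale problem with this feedback control. The solution does not explode, because its components solve (1).

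Conversely, any stationary coupling gives an admissible pair on setting $Q(z)=\mathbb E[Q_t\mid Z_t=z]$. Then $\ker Q(Z_t)\subset\ker Q_t$ almost surely, so our singularity statements also cover non-Markovian couplings.

**(F2)** The pairs of measures $(\bar\pi,Q\bar\pi)$, with $\bar\pi\in\mathcal C$ and $Q$ Borel, form a weakly compact convex set. The cost is uniformly integrable over $\mathcal C$. Hence $\bar\pi\mapsto\bar\pi(c)$ is weakly continuous on $\mathcal C$, and uniformly continuous in total variation.

**(F3)** Let $\mathcal L$ generate a system of the form (1). By Hörmander's theorem [13], $\mathcal L$, $\mathcal L^*$ and $\partial_t-\mathcal L^*$ are hypoelliptic, also after adding a smooth potential. The systems $\dot x=\pm Ax+\iota v$ are controllable. By the support theorem and the strong maximum principle [24], the process is therefore irreducible, and a smooth $\rho\ge0$ with $\mathcal L^*\rho\le C\rho$ is either zero or everywhere positive. An invariant probability measure is thus unique and has a smooth positive density. By Doob's theorem [10], it attracts every initial point in total variation.

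## 3 The singularity theorem

### 3.1 Main results

Call a field $Q$ *regular* if it is smooth, positive definite and equal to $I$ outside a compact set. By (F3), such fields generate ergodic couplings.

**Theorem 4.** *Problem 1 has a minimiser. Moreover, $\lambda$ is the infimum of $\bar\pi(c)$ over admissible pairs with $Q$ regular.*

Admitting measurable and nonergodic couplings therefore does not lower the optimal value. In particular, the results below apply to any minimiser in the smaller class used in [18].

**Definition 5.** A function is *additive* if it has the form $\sum_ia_i(x_i)$. It is *neutral* if $\nabla_{p_i}\nabla_{p_j}U=0$ for all $i\ne j$, so that $\mathcal L_QU$ does not depend on $Q$. The cost is *trivial at $z_0$* if for every $m$ there are a neutral polynomial $U$ and an additive polynomial $a$ with
$$c=\mathcal L_IU+a+o(|z-z_0|^m).$$

This is a pointwise form of the global criterion in [18, Lemma 53]. For elliptic particles, neutral and additive mean the same. The following is our main result.

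**Theorem 6 (Pointwise singularity).** *Let $(\bar\pi,Q)$ be optimal. At $\bar\pi$-almost every $z_0$ with $\det Q(z_0)>0$ the following hold.*

1. *If $c$ is $C^\infty$ near $z_0$, then $c$ is trivial at $z_0$.*
2. *If all particles are elliptic and $c=T+o(|z-z_0|^\ell)$ for a polynomial $T$ of degree at most $\ell$, then $T$ is additive.*

For elliptic particles and $c\in C^2$, this gives $\det Q=0$ almost everywhere on the set where some $\nabla_{x_i}\nabla_{x_j}c$ with $i\neq j$ is nonzero.

For analytic data the exceptional set disappears. Call a function *tame* if it is real-analytic and each of its derivatives grows at most polynomially. Call the dynamics tame if $b$ and $\sigma$ are tame and the $\pi_i$ have all moments.

**Corollary 7 (Dichotomy).** *Let each particle be elliptic or underdamped, and let $c$ be real-analytic. If $c$ depends on the momentum of an underdamped particle, assume also that $c$ and the dynamics are tame. Then exactly one of the following holds.*

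1. *All admissible pairs are optimal.*
2. *Every optimal pair satisfies $\det Q=0$ $\bar\pi$-almost everywhere.*

Next let $f_i\in L^2(\pi_i)$ be centred observables. Suppose that the one-particle Poisson equations $-\mathcal L_i\phi_i=f_i$ have centred solutions in the domain of the $L^2(\pi_i)$-generator. By [18, Theorem 32], minimising the asymptotic variance of $\frac1n\sum_i f_i$ is Problem 1 with
$$c=n^{-2}\sum_{i\ne j}f_i(x_i)\,\phi_j(x_j).\tag{2}$$
Assumption 2 holds with $h_i=f_i^2+\phi_i^2$.

**Corollary 8 (Asymptotic variance).** *Let the $f_i$ be real-analytic and nonconstant. Suppose that either all particles are elliptic with analytic coefficients, or all are underdamped, the dynamics is tame and $f_i=f_i(q_i)$. Then every pair minimising the asymptotic variance satisfies $\det Q=0$ $\bar\pi$-almost everywhere.*

The last corollary concerns costs that are only continuous, and holds for all systems (1).

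**Corollary 9 (Continuous costs).**

1. *For all $c$ in a dense $G_\delta$ subset of $C_b(\bar E)$, every optimal pair satisfies $\det Q=0$ $\bar\pi$-almost everywhere.*
2. *Let $(\bar\pi,Q)$ be optimal, with $Q$ continuous and positive definite on an open set $O\subset\operatorname{supp}\bar\pi$. Assume that $Q$ is also continuous outside $O$. Then there is a continuous $u$ which, in the sense of distributions on $O$, is neutral and solves $\mathcal L_Iu+c=\lambda$.*

For $O=\bar E$, the second part is the obstruction to interior optima found in [18], now without an invertibility hypothesis.

### 3.2 Sharpness

By analogy with the Kantorovich problem, one might hope for more: a larger kernel, a singular invariant measure, or an optimal coupling of Monge type. None of these holds in general. In the examples the particles follow $dX=-HX\,dt+\sqrt2\,dB$ in $\mathbb R^d$, with $H$ symmetric positive definite.

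**Example 10 (Corank one, with a density).** Let $n$ and $d$ be arbitrary and let $e$ be a unit vector. Take $f_i=He\cdot x_i$, so that $\phi_i=e\cdot x_i$, and put $\mathbf e=(e,\dots,e)$. Testing admissibility with $(\mathbf e\cdot z)^2$ shows that the asymptotic variance is proportional to $\int\mathbf e\cdot Q\mathbf e\,d\bar\pi$.

The constant field $Q_{ij}=-ee^T/(n-1)$, $i\neq j$, has kernel $\mathbb R\mathbf e$. It is therefore optimal and has corank exactly one. If $e$ is not an eigenvector of $H$, then no eigenvector of the joint drift matrix lies in $\ker Q$. In that case $\bar\pi$ is a nondegenerate Gaussian measure.

**Example 11 (No optimiser of Monge type).** Let $n=d=2$, $H=I$, $\Delta=x_1-x_2$ and $c=(|\Delta|^2-2)^2$. Write $\alpha=Q_{12}$. The process $|\Delta|^2$ has drift $-2|\Delta|^2+4(2-\operatorname{tr}\alpha)$ and quadratic variation rate $16(|\Delta|^2-\Delta\cdot\alpha\Delta)$.

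Since $\|\alpha\|\le1$, both vanish on $\{|\Delta|^2=2\}$ exactly when $\alpha=\Delta\Delta^T/2$. This choice keeps the distance fixed (compare [20]), and time averaging yields an admissible pair of cost zero. Consequently *every* optimal pair has $\alpha=\Delta\Delta^T/2$ almost everywhere. This matrix is not orthogonal, and $Q$ is not an extreme point of $\mathcal Q$.

**Example 12 (Analyticity is needed in Corollary 7).** Let $n=2$, $d=1$, $H=1$ and $c=g(x_1-x_2)$, where $g\ge0$ is smooth, bounded and vanishes exactly on $[-1,1]$. For $\alpha=1-\frac14(1-\Delta^2)_+$, the difference $\Delta=x_1-x_2$ has generator $\frac12\partial(1-\Delta^2)\partial$ on $(-1,1)$ and preserves the uniform law. Time averaging gives an optimal pair of cost zero with $|\alpha|<1$ almost everywhere. The independent coupling has positive cost.

## 4 A Kantorovich potential

For a coupling $Z$, let $\tau_R=R\wedge\inf\{t:|Z_t|\ge R\}$.

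**Definition 13.** Locally bounded Borel functions $w,g$ on $[0,\infty)\times\bar E$ form a *Bellman pair* if the following hold for all $t,z,R$, with
$$G_\tau=w(t+\tau,Z_\tau)+\int_0^\tau g(t+s,Z_s)\,ds.$$

- (B1) $w(t,z)\le\mathbb EG_\tau$ for every coupling started at $z$ and every stopping time $\tau\le\tau_R$.
- (B2) For each $\varepsilon>0$, some coupling started at $z$ satisfies $w(t,z)\ge\mathbb EG_\tau-\varepsilon$ for all stopping times $\tau\le\tau_R$.

Bellman pairs are preserved by locally uniform limits and by positive scalar multiples. Put $\mathcal A=\partial_t+\mathcal L_I$. If $U(t,z)$ is smooth and neutral, Itô's formula shows that they are also preserved by
$$(w,g)\mapsto(w-U,\ g+\mathcal AU).\tag{3}$$

Let $D_r$ be the dilation that multiplies $q_i^l$ by $r^{2l+1}$ for $0\le l\le\kappa$. Then $r^2D_r^{-1}AD_r=A$. The next two lemmas are proved in Appendix A.

**Lemma 14.** *For each compact set $\mathcal K$ there is a constant $C$ with the following property. Given $z,z'\in\mathcal K$, $r\in(0,1]$ and a coupling $Z$ started at $z$, there is a coupling $Z'$ started at $z'$, on the same filtered space, with*
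$$\mathbb P(Z_{2r^2}\ne Z'_{2r^2})\le C\big(|D_r^{-1}(z-z')|+r^{2/3}\big)^{1/2}.$$

**Lemma 15.** *There is a smooth $K\ge0$ with $\mathcal L_QK\le-h+C$ for all $Q\in\mathcal Q$. Moreover, given a coupling $Z$ and an initial state $Z_0'$, there is a coupling $Z'$ on an extended space that agrees with $Z$ after a stopping time $\tau$. The expectation $\mathbb E[\tau\mid Z_0,Z_0']$ is locally bounded in the initial states, uniformly over the couplings $Z$.*

Fix $z_0\in\bar E$. For $0<r\le1$ define
$$\Psi_r(t,y)=\big(r^2t,\ e^{r^2tA}z_0+D_ry\big),\qquad C_r=\Psi_r\big([0,1]\times\{|y|\le1\}\big),$$
$$|w|_r=\sup_{C_r}|w|,\qquad\|(w,g)\|_r=|w|_r+r^2|g|_r .$$
The cylinders $C_r$ increase with $r$, and $|z-z_0|\le Cr$ on $C_r$. In the coordinates $\Psi_r$, a coupling becomes a process $Y$ satisfying
$$dY=AY\,dt+\iota\big(r\,b(Z)\,dt+\sqrt2\,\sigma(Z)\,dB^{(r)}\big),\tag{4}$$
where $B^{(r)}$ is the diffusive rescaling of $B$.

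**Lemma 16.** *Consider the functions $w\circ\Psi_r$, where $r\le1$ and $(w,g)$ is a Bellman pair with $\|(w,g)\|_r\le1$. They are uniformly equicontinuous on compact subsets of $[0,1)\times\{|y|<1\}$.*

*Proof.* Write $\tilde w=w\circ\Psi_r$ and consider starting points in such a compact set. By (4), the process stopped on leaving the unit cylinder satisfies $\mathbb E|Y_s-Y_0|^2\le Cs$. In particular, it leaves before time $s$ with probability at most $Cs$.

For two points $(t,y)$ and $(t,y')$, take a coupling from the first as in (B2). Build a coupling from the second by Lemma 14 with radius $rs$, where $s$ is small. Stop both at rescaled time $2s^2$ or when either leaves the cylinder. Applying (B1) to the second coupling and letting $\varepsilon\to0$ gives
$$\tilde w(t,y')-\tilde w(t,y)\le C\big(|D_s^{-1}(y-y')|+s^{2/3}\big)^{1/2}+Cs^2 .$$
Choosing first $s$ and then $|y-y'|$ small proves equicontinuity in space.

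For the coupling in (B2) and $\tau$ the minimum of $s$ and the exit time, we have $|\tilde w(t,y)-\mathbb E\tilde w(t+\tau,Y_\tau)|\le s+\varepsilon$. Together with the spatial modulus, this gives equicontinuity in time. ∎

**Proposition 17.** *Problem 1 has a minimiser, and there is a continuous $u:\bar E\to\mathbb R$ such that $(u,c-\lambda)$ is a Bellman pair. Under the stationary realisation of any optimal pair,*
$$M_t=u(Z_t)+\int_0^t\big(c(Z_s)-\lambda\big)\,ds$$
*is a local martingale.*

*Proof.* For $\beta\in(0,1]$, let $u_\beta(z)$ be the infimum of $\mathbb E\int_0^\infty e^{-\beta t}c(Z_t)\,dt$ over couplings started at $z$. Lemma 15 gives $|\beta u_\beta|\le K+C$.

The laws of these couplings form a compact set, with closed graph in $z$, and they are stable under conditioning and concatenation. The discounted cost is Borel. It is continuous for fixed $z$, because the marginal laws are then fixed. Hence $u_\beta$ is Borel and is attained by a Borel selection [6], and dynamic programming applies [11]. That is,
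$$M^\beta_t=e^{-\beta t}u_\beta(Z_t)+\int_0^te^{-\beta s}c(Z_s)\,ds$$
satisfies the submartingale inequality at bounded stopping times under every coupling, with equality under the minimising one. By (3),
$$\big(e^{-\beta t}(u_\beta-u_\beta(0)),\ e^{-\beta t}(c-\beta u_\beta(0))\big)\tag{5}$$
is a Bellman pair.

Take $Z$ optimal from $z$, and $Z'$ from $z'$ as in Lemma 15. Then
$$u_\beta(z')-u_\beta(z)\le\mathbb E\int_0^\tau\big(h(Z_t)+h(Z'_t)\big)\,dt\le K(z)+K(z')+C\,\mathbb E\tau .$$
The pairs (5) are therefore locally bounded, uniformly in $\beta$. By Lemma 16 they converge locally uniformly, along a sequence $\beta\to0$, to a Bellman pair $(u,c-\lambda_0)$ with $u$ continuous. In particular $\beta u_\beta\to\lambda_0$ pointwise.

The function $|\beta u_\beta|$ is dominated by a sum of time averages of the $h_i$ under the one-particle semigroups. By Jensen's inequality, each of these families is uniformly integrable in $L^1(\pi_i)$. Hence $\bar\pi(\beta u_\beta)\to\lambda_0$ for every $\bar\pi\in\mathcal C$. Under the realisation of an admissible pair,
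$$0\le\mathbb E[M_R^\beta-M_0^\beta]=\frac{1-e^{-\beta R}}{\beta}\,\bar\pi(c-\beta u_\beta)\longrightarrow R\big(\bar\pi(c)-\lambda_0\big).\tag{6}$$
Thus $\lambda\geq\lambda_0$.

Conversely, run the $\beta$-optimal coupling from $\bar\pi_0$. Let $\bar\pi_\beta\in\mathcal C$ be its law at an independent exponential time of rate $\beta$. Let $Q_\beta$ be the conditional mean of the correlation at that time, given the position. Then $\bar\pi_\beta(c)=\bar\pi_0(\beta u_\beta)\to\lambda_0$, and
$$\int\mathcal L_{Q_\beta}\varphi\,d\bar\pi_\beta=\beta\big(\bar\pi_\beta(\varphi)-\bar\pi_0(\varphi)\big)\to0\qquad(\varphi\in C_c^\infty).$$
By (F2), a limit point is an admissible pair of cost $\lambda_0$. So $\lambda=\lambda_0$ and the infimum is attained.

For an optimal pair, (6) and optional sampling give $\mathbb E[M^\beta_{\tau_R}-M^\beta_0]\to0$. The submartingales $M^\beta_{t\wedge\tau_R}-M^\beta_0$ converge uniformly to $M_{t\wedge\tau_R}-M_0$. The limit is a submartingale with constant mean, hence a martingale. ∎

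Call $z_0$ a *slack point* if there is a coupling started at $z_0$ under which $M$ is a local martingale and
$$\frac1t\int_0^t|Q_s-Q_*|\,ds\to0\quad\text{almost surely as }t\downarrow0,$$
for a deterministic positive definite $Q_*\in\mathcal Q$.

**Lemma 18.** *If $(\bar\pi,Q)$ is optimal, then $\bar\pi$-almost every $z_0$ with $\det Q(z_0)>0$ is slack.*

*Proof.* Along each path of the stationary realisation, almost every time is a Lebesgue point of $t\mapsto Q(Z_t)$. By Fubini's theorem and stationarity, $t=0$ is almost surely a right Lebesgue point. Now condition on $Z_0=z_0$ and use Proposition 17. ∎

## 5 Expansion of the potential at slack points

Fix a slack point $z_0$, and put $\sigma_0=\sigma(z_0)$ and $y=z-e^{tA}z_0$. Give $t$ weight $2$ and the $l$-th blocks of $y$ weight $2l+1$. In the coordinates $\Psi_r$, the coefficients of $r^2\mathcal A$ converge locally uniformly, as $r\to0$, to those of
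$$\mathcal A_0=\partial_t+Ay\cdot\nabla+\sigma_0\sigma_0^T:\nabla_p^2 .$$
We begin with a rigidity lemma for blow-up limits.

**Lemma 19.** *Let $r_j\to0$, let $a_j>0$, and let $P_j(t,z)$ be neutral polynomials. Put $(w_j,g_j)=a_j^{-1}(u-P_j,\ c-\lambda+\mathcal AP_j)$. Suppose that*
$$\|(w_j,g_j)\|_{Rr_j}\le CR^\gamma\qquad\text{for }1\le R\le1/(2r_j),$$
*and that $r_j^2\,g_j\circ\Psi_{r_j}$ converges locally uniformly to a polynomial $g$. Then a subsequence of $w_j\circ\Psi_{r_j}$ converges locally uniformly on $[0,\infty)\times\bar E$ to a neutral polynomial $v$. This polynomial has weighted degree at most $\gamma$ and satisfies $\mathcal A_0v+g=0$.*

*Proof.* By (3) and Lemma 16, a subsequence converges to a continuous function $v$, which is $O(R^\gamma)$ on the cylinder of radius $R\geq1$.

*Step 1: the limiting inequalities.* For constant $Q\in\mathcal Q$, let $Y^{Q,y}$ be the Gaussian process started at $y$ with
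$$dY=AY\,dt+\sqrt2\,\iota\sigma_0Q^{1/2}\,dW.$$
By (4), the rescaled coupling with constant correlation $Q$ converges to $Y^{Q,y}$ in probability, uniformly on bounded time intervals.

Apply (B1), stopping at time $T-t$, or when $Y^{Q,y}$ leaves the ball of radius $R$, or when the rescaled coupling leaves the ball of radius $R+1$. Let $j\to\infty$. Then let $R\to\infty$, using polynomial growth and Gaussian tails. For $0\le t\le T$ we obtain
$$\delta_Q(t,y;T):=\mathbb E\Big[v(T,Y^{Q,y}_{T-t})+\int_t^Tg(s,Y^{Q,y}_{s-t})\,ds\Big]-v(t,y)\ \ge0.\tag{7}$$

Next use the coupling that makes $z_0$ slack. On an extended space write $B=\int Q_s^{1/2}\,dW$. The rescalings of $B-Q_*^{1/2}W$ tend to zero in quadratic variation. Hence the rescaled coupling differs, by a term tending to zero in probability, from a process with the law of $Y^{Q_*,0}$. The process $w_j(t,Z_t)+\int_0^tg_j(s,Z_s)\,ds$ is a local martingale, so the same passage to the limit gives $\delta_{Q_*}(0,0;T)=0$.

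*Step 2: equality everywhere.* The Markov property gives
$$0=\delta_{Q_*}(0,0;T)=\delta_{Q_*}(0,0;t)+\mathbb E\,\delta_{Q_*}(t,Y_t^{Q_*,0};T).$$
Since $Q_*$ is positive definite and the $J_i^l$ are surjective, $Y^{Q_*,0}_t$ has a positive density for $t>0$. The function $\delta_{Q_*}$ is continuous and nonnegative, so it vanishes identically.

*Step 3: $v$ is a polynomial.* By Step 2, $v(t,y)$ is the sum of $\mathbb E\,v(T,Y^{Q_*,y}_{T-t})$ and a polynomial in $(t,y)$ whose weighted degree is bounded independently of $T$. The first term is smooth for $t<T$. By scaling of the Gaussian kernel, its derivatives of weight $m$ at a fixed point are $O(T^{(\gamma-m)/2})$. Letting $T\to\infty$ shows that all derivatives of $v$ of sufficiently high weight vanish. So $v$ is a polynomial, and the growth bound limits its weighted degree to $\gamma$.

*Step 4: $v$ is neutral.* Letting $T\downarrow t$ in (7) gives
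$$\mathcal A_0v+g+(Q-I):\sigma_0^T(\nabla_p^2v)\,\sigma_0\ \ge0\qquad\text{for all }Q\in\mathcal Q,$$
with equality at $Q_*$. The off-diagonal blocks of $Q_*$ can be perturbed in every direction within $\mathcal Q$. Hence $\sigma_{0,i}^T(\nabla_{p_i}\nabla_{p_j}v)\,\sigma_{0,j}=0$ for $i\ne j$. Thus $v$ is neutral and $\mathcal A_0v+g=0$. ∎

Fix an integer $\ell\ge0$ and put $k=\ell+2$. Let $\mathcal V$ be the space of neutral polynomials in $(t,y)$ of weighted degree at most $k$. Define
$$e(r)=\min_{P\in\mathcal V}\|(u-P,\ c-\lambda+\mathcal AP)\|_r ,$$
and let $P_r$ be a minimiser. The function $e$ is nondecreasing.

**Proposition 20.** *If $c=T+o(|z-z_0|^\ell)$ for a polynomial $T$, then $e(r)=o(r^k)$ and $|P_r|_1=O(\log(1/r))$ as $r\to0$.*

*Proof.* Let $\mathsf T_\ell$ denote Taylor truncation at weighted degree $\ell$ in $(t,y)$, and set $\mathsf T_\ell c=\mathsf T_\ell T$. The function $\epsilon(r)=r^{-\ell}|c-\mathsf T_\ell c|_r$ is bounded and tends to zero. Put
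$$\omega(r)=\sqrt r+\sup_{s\le1}\epsilon(s)\min\big(1,\sqrt{r/s}\big).$$
Then $\omega\ge\epsilon$, $\omega(r)\to0$, and $\omega(Rr)\le\sqrt R\,\omega(r)$ for $R\ge1$.

For $P\in\mathcal V$ and $s\le r\le1$, equivalence of norms gives
$$|P|_r\le C(r/s)^k|P|_s,\qquad r^2|\mathcal AP|_r\le C|P|_r,\qquad|\mathcal AP-\mathsf T_\ell\mathcal AP|_r\le Cr^{\ell+1}|P|_1.\tag{8}$$
Since $|P_{2s}-P_s|_s\le2e(2s)$, telescoping yields
$$|P_{2^mr}-P_r|_{2^mr}\le C\sum_{i=1}^m2^{(m-i)k}e(2^ir)\qquad(2^mr\le1).\tag{9}$$
Let $\theta(r)=\sup_{r\le s\le1}e(s)/(s^k\omega(s))$. Taking $m$ maximal in (9), and using $|P_s|_s\le|u|_1+e(1)$, we get
$$|P_r|_1\le C\big(1+\theta(r)\log(2/r)\big).\tag{10}$$
It therefore suffices to prove that $\theta$ is bounded.

Suppose it is not. Then there are $r_j\to0$ such that
$$\theta_j:=\frac{e(r_j)}{r_j^k\,\omega(r_j)}\ge\tfrac12\theta(r_j)\to\infty .$$
For $1\le R\le1/r_j$, it follows that $e(Rr_j)\le2R^{k+1/2}e(r_j)$. Define $(w_j,g_j)$ as in Lemma 19 with $P_j=P_{r_j}$ and $a_j=e(r_j)$. By (8) and (9), the growth hypothesis of that lemma holds with $\gamma=k+\frac12$.

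By (8) and (10), for each fixed $R\geq1$,
$$r_j^2\,|g_j-\mathsf T_\ell g_j|_{Rr_j}\le C_R\Big(\frac1{\theta_j}+\frac{r_j\log(2/r_j)}{\omega(r_j)}\Big)\to0 .$$
The functions $r_j^2g_j\circ\Psi_{r_j}$ are thus bounded on the unit cylinder, and differ by $o(1)$ from polynomials of bounded degree. A subsequence converges locally uniformly to a polynomial $g$.

Lemma 19 now provides a neutral limit $v$ of weighted degree at most $k$ with $\mathcal A_0v+g=0$. The polynomial $P=P_{r_j}+e(r_j)\,v\circ\Psi_{r_j}^{-1}$ belongs to $\mathcal V$ and satisfies
$$\|(u-P,\ c-\lambda+\mathcal AP)\|_{r_j}=o(e(r_j)).$$
This contradicts the definition of $e(r_j)$. ∎

*Proof of Theorem 6.* By Lemma 18 we may assume that $z_0$ is slack. Proposition 20 and (8) give $|\mathsf T_\ell(c-\lambda+\mathcal AP_r)|_r=o(r^\ell)$. Hence
$$\mathsf T_\ell(c-\lambda+\mathcal AP_r)\to0\quad\text{coefficientwise as }r\to0.\tag{11}$$

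If all particles are elliptic, then $(\mathcal AP_r)(0,\cdot)$ is additive. Evaluating (11) at $t=0$ shows that $T$ is a limit of additive polynomials of degree at most $\ell$. This proves the second claim.

For the first claim, fix $m$ and take $\nu=2\kappa+2$ and $\ell=\nu(m+1)$. The cylinder $C_r$ contains the set $\{t\ge0,\ t+|z-z_0|\le r^\nu/C\}$. Since $u$ does not depend on $t$, on this set
$$|P_r(t,z)-P_r(0,z)|\le2e(r)=o(r^k).$$
The coefficients of this polynomial in $(t,z-z_0)$ of ordinary degree at most $m+1$ therefore tend to zero. In particular, the $m$-jet of $\partial_tP_r(0,\cdot)$ at $z_0$ tends to zero.

By (11), the $m$-jet of $c-\lambda+\mathcal L_IP_r(0,\cdot)$ then tends to zero as well. The $m$-jets of the functions $\mathcal L_IU$, with $U$ a neutral polynomial, form a linear subspace of a finite-dimensional space. This subspace is closed, so it contains the $m$-jet of $c-\lambda$. ∎

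## 6 Langevin samplers and continuous costs

For Langevin dynamics, the function $U$ in Definition 5 can be recovered from $c$.

**Lemma 21.** *Let each particle be elliptic or underdamped. For any two coordinates $\xi,\eta$ of different particles, there is a linear differential operator $\mathcal R_{\xi\eta}$ such that*
$$\partial_\xi\partial_\eta U=\mathcal R_{\xi\eta}c$$
*whenever $c=\mathcal L_IU+a$ with $U$ smooth and neutral and $a$ smooth and additive. Its coefficients are polynomials in $z$ and in the derivatives of $b,\sigma$. It annihilates functions that do not depend on the momenta of the underdamped particles.*

*Proof.* Let $p,q$ be conjugate scalar coordinates of particle $i$, and $p',q'$ those of particle $j$. Subscripts denote derivatives. Neutrality gives $U_{pp'}=0$, which settles the case of two elliptic particles. If $i$ is elliptic and $j$ is underdamped, differentiating the equation gives $U_{pq'}=c_{pp'}$.

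If both are underdamped, put $W=U_{pq'}$ and $W'=U_{qp'}$. Differentiation gives
$$c_{pp'}=W+W',\qquad c_{pq'}=(\mathcal L_I-\gamma_i)W+U_{qq'},\qquad c_{qp'}=(\mathcal L_I-\gamma_j)W'+U_{qq'}.$$
Together with neutrality, these imply
$$\nabla_{p_m}W=\delta_{im}\nabla_{p_i}c_{pp'},\qquad(2\mathcal L_I-\gamma_i-\gamma_j)W=c_{pq'}-c_{qp'}+(\mathcal L_I-\gamma_j)c_{pp'}.\tag{12}$$
The first identity expresses all $p$-derivatives of $W$ through $c$. The second then expresses $\big(2\sum_mp_m\cdot\nabla_{q_m}-\gamma_i-\gamma_j\big)W$ through $c$, where the sum runs over the underdamped particles. Differentiating this in $p_m$ determines $\nabla_{q_m}W$. Since $\gamma_i+\gamma_j>0$, this determines $W$, and then $W'$ and $U_{qq'}$. Only derivatives of $c_{pp'}$, $c_{pq'}$ and $c_{qp'}$ occur. ∎

*Proof of Corollary 7.* The alternatives exclude each other, because $(\bar\pi_0,I)$ is admissible. If $c$ is nowhere trivial, Theorem 6 gives the second. Suppose instead that $c$ is trivial at $z_0$, and centre the coordinates there.

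Every smooth $U$ differs by an additive function from
$$\sum_{i<j}\int_0^1\!\!\int_0^1x_i\cdot(\nabla_{x_i}\nabla_{x_j}U)(sx_1,\dots,sx_{j-1},tx_j,0,\dots,0)\,x_j\,ds\,dt .$$
Define $\mathcal Sc$ by this formula, with $\mathcal R_{\xi\eta}c$ in place of $\partial_\xi\partial_\eta U$. The operator $\mathcal S$ is linear and lowers the order of vanishing at $z_0$ by a bounded amount. By Lemma 21, $\mathcal S(\mathcal L_IU+a)-U$ is additive for neutral $U$ and additive $a$.

Triviality at $z_0$ therefore implies that the functions
$$\nabla_{p_i}\nabla_{p_j}\mathcal Sc\qquad\text{and}\qquad\nabla_{x_i}\nabla_{x_j}(c-\mathcal L_I\mathcal Sc)\qquad(i\neq j)$$
vanish to infinite order at $z_0$. Under our hypotheses, either $\mathcal Sc=0$, or $\mathcal Sc$ and the dynamics are tame. In both cases these functions are analytic, so they vanish identically.

Thus $c=\mathcal L_IU+a$ globally, with $U=\mathcal Sc$ neutral and $a$ additive. For any admissible pair, a cut-off argument gives $\bar\pi(\mathcal L_IU)=\bar\pi(\mathcal L_QU)=0$. Hence $\bar\pi(c)=\bar\pi_0(a)$ for all admissible pairs. ∎

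*Proof of Corollary 8.* We show that the cost (2) is nowhere trivial. Let $\Pi=(1-\pi_1)(1-\pi_2)\pi_3\cdots\pi_n$, where $\pi_i$ acts by integration in $x_i$. This operator annihilates additive functions.

In the elliptic case, the $\phi_i$ are analytic by elliptic regularity. Triviality at one point would make $c$ additive, so that $f_1\phi_2+\phi_1f_2=n^2\Pi c=0$. Integrating against $\phi_1\phi_2\,d\bar\pi_0$ gives a contradiction, since $\pi_i(f_i\phi_i)=\pi_i(|\sigma_i^T\nabla\phi_i|^2)>0$.

In the underdamped case, the $\phi_i$ are smooth by (F3). Suppose that $c$ is trivial at $z_0$. Then (12) holds for $W=\mathcal R_{pq'}c$ as an identity of formal power series at $z_0$. Here $c_{pp'}=0$, so $W$ does not depend on the momenta. Let $\tilde p,\tilde q$ be any conjugate coordinates of particle $i$. Differentiating the second identity in (12) with respect to $\tilde p$ gives
$$2n^2\,\partial_{\tilde q}W=\partial_{\tilde p}\partial_p\phi_i\;\partial_{q'}f_j .$$
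Choose $q'$ so that the series $\partial_{q'}f_j$ is nonzero. It follows that $S=\nabla^2_{p_i}\phi_i$ is independent of $p_i$, and that the tensor $\nabla_{q_i}S$ is totally symmetric.

Dropping the index $i$, we thus have $\phi=\frac12p\cdot S(q)p+v(q)\cdot p+v_0(q)$ as a formal series. The cubic terms in $p$ of $-\mathcal L\phi=f$ give $\nabla S=0$. The remaining terms give
$$\tfrac12(\nabla v+\nabla v^T)=\gamma S,\qquad\nabla v_0=S\nabla V+\gamma v,\qquad f=v\cdot\nabla V-\gamma\operatorname{tr}S .$$
The first equation makes $v$ affine. By analyticity, $S\nabla V+\gamma v$ is globally a gradient and the last equation holds globally. The formula for $\phi$ therefore defines a tame solution of the Poisson equation. By ergodicity it equals $\phi_i$ up to a constant.

So $c$ is tame, and the preceding proof gives $c=\mathcal L_IU+a$ with $U$ tame and neutral. We also have $c=-\mathcal L_I\zeta$ for $\zeta=n^{-2}\sum_{i<j}\phi_i\phi_j$. Since $\Pi$ commutes with $\mathcal L_I$, the function $G=\Pi(U+\zeta)$ solves $\mathcal L_IG=0$. Integration against $G\,d\bar\pi_0$ gives $\nabla_pG=0$, and hence
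$$0=n^2\,\nabla_{p_1}\nabla_{p_2}G=\nabla_{p_1}\phi_1\otimes\nabla_{p_2}\phi_2 .$$
But $\nabla_{p_i}\phi_i\equiv0$ would give $f_i(q_i)=-p_i\cdot\nabla\phi_i(q_i)$, which forces $f_i=0$. ∎

*Proof of Corollary 9.* (1) Let $\mathcal O_\varepsilon$ be the set of $c\in C_b(\bar E)$ for which every optimal pair satisfies $\int\lambda_{\min}(Q)\,d\bar\pi<\varepsilon$, where $\lambda_{\min}$ is the least eigenvalue.

This set is open. Indeed, if $c_j\to c$, then by (F2) a subsequence of $c_j$-optimal pairs converges to a $c$-optimal pair. Any weak limit $\mu$ of $\lambda_{\min}(Q_j)\bar\pi_j$ satisfies $Q\bar\pi\ge I\mu$, so the integral is upper semicontinuous. By Theorem 6, it remains to show that smooth, nowhere trivial costs are dense. Then $\bigcap_j\mathcal O_{1/j}$ is the required set.

Let $c$ be smooth and bounded, and put $N=\dim\bar E$. Neutral and additive polynomials are spanned by monomials that omit $p_1$ or omit $p_2$. Those of degree at most $m+2$ therefore form spaces of dimension $O(m^{N-1})$.

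Map $(z_0,U,a)$, with $U$ and $a$ in these spaces, to the degree-$m$ Taylor polynomial at $z_0$ of $e^{|z|^2}(\mathcal L_IU+a-c)$. This is a smooth map into a space of dimension $\binom{N+m}{N}$. For large $m$ its image is Lebesgue-null. For every polynomial $P$ outside the image, $c+e^{-|z|^2}P$ is nowhere trivial, and $P$ can be taken arbitrarily small.

(2) Every $z_0\in O$ is a limit of the points supplied by Lemma 18. A weak limit of the corresponding couplings has $Q_t=Q(Z_t)$, because $Q$ is continuous. Under this limit $M$ remains a local martingale, because it is a continuous functional of the path. So every $z_0\in O$ is slack, and Proposition 20 with $\ell=0$ gives $e(r)=o(r^2)$ there.

Consider the diffusion with a constant correlation $Q'\in\mathcal Q$, started at $z_0$, and let $T_r$ be its exit time from $C_r$. Itô's formula for $P_r$ gives $\mathbb E[M_{T_r}-M_0]\le3e(r)$, while (4) gives $\mathbb ET_r\ge r^2/C$. Hence
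$$\mathbb E[M_{T_r}-M_0]=o(\mathbb ET_r).\tag{13}$$

Let $\tau$ be the minimum of a fixed time $T$ and the exit time from a compact set $F\subset O$. Define $\tau'$ in the same way from $T+1$ and a compact neighbourhood of $F$ in $O$. The stopping times $S\le\tau'$ with $\mathbb E[M_S-M_0]\le\varepsilon\,\mathbb ES$ form a family closed under increasing limits, so there is a maximal one. By (13) it could be prolonged on $\{S<\tau\}$, so $S\ge\tau$.

Since $M$ is a local submartingale by (B1), we get $0\le\mathbb E[M_\tau-M_0]\le\varepsilon\,\mathbb E\tau'$ for every $\varepsilon>0$. Thus $M$ is a local martingale while $Z$ stays in $O$, and $\mathcal L_{Q'}u+c=\lambda$ there in the sense of distributions. Varying $Q'$ shows that $u$ is neutral. ∎

## 7 Outlook

The theorem of [18] is formulated for general Feller processes. We have sharpened it only for the diffusions (1), which include the Langevin samplers considered there. Jump processes, and the zigzag sampler in particular, are not covered, since our blow-up argument relies on Gaussian smoothing. General Hörmander diffusions would require a substitute for Lemma 14, which is related to a question of Kendall [14] on co-adapted couplings.

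Example 10 rules out a better rank bound for general costs. It remains open whether a mixed Hessian $\nabla_{x_i}\nabla_{x_j}c$ of large rank forces a large kernel of $Q$.

## Appendix A Two coupling constructions

*Proof of Lemma 14.* It suffices to treat one particle. We take $B'=\int O\,dB$ with $O$ predictable and orthogonal. Except on an event of probability $O(r^2)$, both copies stay in the unit neighbourhood of $\mathcal K$ up to time $2r^2$. All estimates below are localised to this neighbourhood.

*One round.* Suppose that $\delta\ge r^{2/3}$ is small and that $y=D_r^{-1}(X'_0-X_0)$ satisfies $|y|\le\delta$. Rescale time and the Brownian motions as in (4), and put $\sigma_0=\sigma(X_0)$. During the round, $\sigma(X)$ and $\sigma(X')$ differ from $\sigma_0$ by $O(r)$ in $L^2$. With $\Xi=\sqrt2\,\sigma_0(B'-B)$, we therefore have
$$D_r^{-1}(X'_{r^2}-X_{r^2})=e^Ay+\int_0^1e^{(1-t)A}\iota\,d\Xi_t+O_{L^2}(r).\tag{14}$$

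Let $t_j=j/(\kappa+1)$ for $0\le j\le\kappa$. The $l$-th block of $e^{tA}\iota v$ is $t^lJ^l\cdots J^1v/l!$. By surjectivity of the $J^l$ and invertibility of the Vandermonde matrix, there are vectors $v_j$, linear in $y$, with
$$e^Ay+\sum_je^{(1-t_j)A}\iota v_j=0.$$

From time $t_j$ on, let $O$ be the reflection along $\sigma_0^{-1}v_j$ until $\Xi_t-\Xi_{t_j}=v_j$, but for a duration of at most $\delta$. At all other times let $O=I$. During reflection, $\Xi$ moves as a Brownian motion in the direction $v_j$, with variance rate bounded above and below. Since $|v_j|\le C\delta$, all the targets are hit except with probability $C\delta^{1/2}$.

Replacing $e^{(1-t)A}$ by $e^{(1-t_j)A}$ on the $j$-th window changes (14) by $O_{L^2}(\delta^{3/2})$, and $r\le\delta^{3/2}$. By Chebyshev's inequality, (14) has norm at most $2^{-2\kappa-2}\delta$ except with probability $C\delta^{1/2}$. In that case
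$$|D_{r/2}^{-1}(X'_{r^2}-X_{r^2})|\le\delta/2 .$$

*Iteration.* Put $\delta=|D_r^{-1}(z-z')|+r^{2/3}$. We may assume that $\delta$ is small, since the claim is otherwise trivial. Perform successive rounds with parameters $r_m=2^{-m}r$ and $\delta_m=2^{-2m/3}\delta$, and keep $O=I$ after a failure. The failure probabilities sum to at most $C\delta^{1/2}$. If no round fails, the copies coincide at time $\frac43r^2$, and they stay together under $O=I$. ∎

*Proof of Lemma 15.* Consider any system of the form (1), with generator $\mathcal L$, semigroup $(S_t)$ and invariant probability measure $\pi$. Let $h\ge0$ be continuous and $\pi$-integrable, and let $O$ be a nonempty open set. We claim that there is a smooth $K\ge0$ with
$$\mathcal LK\le-h+C\mathbf 1_O.\tag{15}$$

After enlarging $h$ by at most one, we may take it smooth. Choose a nonzero $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, and put
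$$K(x)=\mathbb E_x\int_0^\infty h(X_t)\,e^{-\int_0^t\chi(X_s)\,ds}\,dt .$$
Using the two-sided stationary process, we find
$$\pi(\chi K)=\mathbb E\Big[h(X_0)\int_0^\infty\chi(X_{-t})\,e^{-\int_{-t}^0\chi(X_s)\,ds}\,dt\Big]\le\pi(h).$$

The measure $\rho=\int_0^\infty e^{-2t}(\chi\pi)S_t\,dt$ solves $(2-\mathcal L^*)\rho=\chi\pi$. By (F3), it has a smooth positive density. The Markov property gives $S_tK\le e^tK$, so $\rho(K)\le\pi(\chi K)<\infty$. Hence $K$ is locally integrable.

Now $K$ is the increasing limit of the bounded functions obtained on replacing $h$ by $h\wedge m$ and $\chi$ by $\chi+1/m$. Passing to the limit in their resolvent equations gives $(\mathcal L-\chi)K=-h$ in the sense of distributions. By hypoellipticity, $K$ has a smooth version, and this proves (15). Applying (15) to each $h_i$ and summing gives the first assertion.

For the second, treat each particle separately. By Lemma 14, there are $r>0$ and a small ball $O$ about the origin with the following property. Two copies started in $\bar O$ can be made to agree at time $2r^2$, without leaving the unit ball, with probability at least $\frac12$.

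Drive the new copy by independent noise until the pair enters $\bar O\times\bar O$. Then make such an attempt, abandoning it if either copy leaves the unit ball. After a success use synchronous coupling, and after a failure repeat the procedure.

The independent pair is itself a system of the form (1). By (15) with $h=1$, its mean entrance time into $O\times O$ is locally bounded. The number of attempts has mean at most two, and every repetition starts in a fixed compact set. Take $\tau$ to be the largest of the $n$ meeting times. ∎

## Appendix B Approximation by regular couplings

*Proof of Theorem 4.* Existence was proved in Proposition 17. Fix $\varepsilon>0$. By (F3), there is a time $T_0$ after which the independent coupling brings every law in $\mathcal C$ within $\varepsilon$ of $\bar\pi_0$ in total variation.

By Lemma 15, some coupling started from $\bar\pi_0$ eventually agrees with a stationary optimal one. Its one-time laws lie in $\mathcal C$. By (F2), its mean cost over $[0,T]$ is below $\lambda+\varepsilon$ for some $T>T_0/\varepsilon$. We simplify this coupling in three steps, each of which preserves the strict inequality by (F2).

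1. Write $B=\int Q_t^{1/2}\,dW$. Approximate $Q_t$ in $L^2(dt\otimes\mathbb P)$ by an adapted process that is constant on the intervals $[t_m,t_{m+1})$ of a finite partition and takes finitely many positive definite values $Q_a$. Replace each value by the regular field $I+\chi(z)(Q_a-I)$, still denoted $Q_a$, where $\chi$ is a cut-off equal to one on a large ball. The solutions converge in probability as the approximation improves.
2. Draw the label $a$ at time $t_m$ from its conditional law $\theta_{m,a}(Z_{t_m})$ given $Z_{t_m}$. By induction on $m$, the one-time laws do not change.
3. Replace the $\theta_{m,a}$ by smooth probability vectors close to them in $L^1(\operatorname{Law}Z_{t_m})$. This changes the one-time laws by an arbitrarily small amount in total variation.

Precede this rule by independent coupling for a time $T_0$, and repeat the whole rule periodically. The period map is an affine, weakly continuous self-map of $\mathcal C$, so it has a fixed point. Start the process from that fixed point. By the choice of $T_0$ and $T$ and by (F2), its mean cost over a period is at most $\lambda+o(1)$ as $\varepsilon\to0$.

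Count the independent phase as one more interval, with the field $I$. Let $\rho_{m,a}$ be the mean occupation measure of $[t_m,t_{m+1})$ on the event that label $a$ is used. Then
$$\mathcal L_{Q_a}^*\rho_{m,a}=\operatorname{Law}(Z_{t_{m+1}};\ \text{label }a)-\theta_{m,a}\operatorname{Law}(Z_{t_m}).\tag{16}$$
Each $\mathcal L_{Q_a}$ generates a system of the form (1). By (F3) and periodicity, the right-hand side of (16) is smooth, and hence so is $\rho_{m,a}$. The right-hand sides sum to zero over $m$ and $a$.

Define
$$\bar\pi=\varepsilon\bar\pi_0+\frac{1-\varepsilon}{T_0+T}\sum_{m,a}\rho_{m,a},\qquad Q\bar\pi=\varepsilon I\bar\pi_0+\frac{1-\varepsilon}{T_0+T}\sum_{m,a}Q_a\,\rho_{m,a}.$$
The density of $\bar\pi$ is smooth and positive, so $Q$ is regular. The pair $(\bar\pi,Q)$ is admissible, and its cost is at most $\lambda+o(1)$. ∎

## References

1. A. Arapostathis, V. S. Borkar and M. K. Ghosh. *Ergodic Control of Diffusion Processes*. Cambridge University Press, 2012.
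2. J. Backhoff-Veraguas, S. Källblad and B. A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.
3. G. Ben Arous, M. Cranston and W. S. Kendall. Coupling constructions for hypoelliptic diffusions: two examples. *Proc. Sympos. Pure Math.* 57, 1995.
4. J. Bion-Nadal and D. Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. *Ann. Appl. Probab.* 29, 2019.
5. V. I. Bogachev, N. V. Krylov, M. Röckner and S. V. Shaposhnikov. *Fokker–Planck–Kolmogorov Equations*. American Mathematical Society, 2015. (General reference for the stationary equation in Definition 3.)
6. L. D. Brown and R. Purves. Measurable selections of extrema. *Ann. Statist.* 1, 1973.
7. L. A. Caffarelli. Interior a priori estimates for solutions of fully non-linear equations. *Ann. of Math.* 130, 1989.
8. R. Cont and F. R. Lim. Causal transport on path space. arXiv:2412.02948.
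9. R. V. Craiu and X.-L. Meng. Multiprocess parallel antithetic coupling for backward and forward Markov chain Monte Carlo. *Ann. Statist.* 33, 2005.
10. G. Da Prato and J. Zabczyk. *Ergodicity for Infinite Dimensional Systems*. Cambridge University Press, 1996.
11. N. El Karoui, D. H. Nguyen and M. Jeanblanc-Picqué. Compactification methods in the control of degenerate diffusions: existence of an optimal control. *Stochastics* 20, 1987.
12. R. Farell. How should parallel Langevin chains share noise? arXiv:2611.19784.
13. L. Hörmander. Hypoelliptic second order differential equations. *Acta Math.* 119, 1967.
14. W. S. Kendall. Coupling all the Lévy stochastic areas of multidimensional Brownian motion. arXiv:math/0512336.
15. W. S. Kendall and C. J. Price. Coupling iterated Kolmogorov diffusions. *Electron. J. Probab.* 9, 2004.
16. T. G. Kurtz and R. H. Stockbridge. Existence of Markov controls and characterization of optimal Markov controls. *SIAM J. Control Optim.* 36, 1998.
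17. T. S. Lim and R. S. Ooi. Optimal couplings of Lévy processes in the class of immersion couplings. arXiv:2606.24290.
18. N. Nüsken and G. A. Pavliotis. Constructing sampling schemes via coupling: Markov semigroups and optimal transport. arXiv:1806.11026. (Statement numbers refer to the arXiv version.)
19. K. O'Connor, K. McGoff and A. B. Nobel. Optimal transport for stationary Markov chains via policy iteration. arXiv:2006.07998.
20. M. N. Pascu and I. Popescu. Couplings of Brownian motions of deterministic distance in model spaces of constant curvature. arXiv:1507.05202.
21. O. Savin. Small perturbation solutions for elliptic equations. *Comm. Partial Differential Equations* 32, 2007.
22. J. Serra. Regularity for fully nonlinear nonlocal parabolic equations with rough kernels. *Calc. Var. Partial Differential Equations* 54, 2015.
23. L. Simon. Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* 5, 1997.
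24. D. W. Stroock and S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. III, 1972.
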